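\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ol}{\overline}

\begin{document}

\title[The Toeplitz corona theorem for subalgebras]
{An elementary proof of the Toeplitz corona theorem for algebras of
multipliers on a complete Nevanlinna-Pick space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fA$ be a unital weak$^*$-closed algebra of multipliers on a
complete Nevanlinna-Pick space $H$. Hamilton and Raghupathi proved that
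a row $F$ over $\fA$ has a right inverse over $\fA$ of norm at most
$\delta^{-1}$ if the adjoint of its restriction to $\ol{\fA h}$ is
bounded below by $\delta$ for every cyclic vector $h$ of $H$. We give
a short proof that makes no use of Fock space, dilations or commutant
lifting. It consists of one application of the Hahn-Banach theorem and
an iteration which extracts a common scalar factor from a vector-valued
function. Their tangential interpolation theorem is obtained along the
way.
\end{abstract}

\subjclass[2020]{Primary 47A57; Secondary 30E05, 46E22}
\keywords{NP interpolation, reproducing kernel, corona theorem, Schur algorithm}
\maketitle

\section{Introduction}\label{S:intro}

The subject of this paper is the Toeplitz corona theorem of Hamilton
and Raghupathi \cite[Theorem 5.2]{HR}, which applies to every unital
weak$^*$-closed algebra of multipliers on a complete Nevanlinna-Pick
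(NP) space. We prove it, with the same test subspaces and the same
optimal constant, from the formula for a complete NP kernel and
textbook functional analysis.

Theorems of this kind begin with Arveson \cite{Arv} and Schubert
\cite{Sch}, who treated $H^\infty$. Ball, Trent and Vinnikov \cite{BTV}
treated the full multiplier algebra of a complete NP space. For a
subalgebra one must in general test a family of kernels. Such families
are found by the duality method of Sarason \cite{Sar}, as developed by
McCullough \cite{McC96}, Raghupathi and Wick \cite{RW}, and Davidson and
Hamilton \cite{DH}.

The difficulty in this method is to control a weak$^*$-continuous
functional by a single cyclic vector. In \cite{HR} the multiplier
algebra is realized as a complete quotient of the non-commutative
analytic Toeplitz algebra \cite{DP98}. The lifted functional is
factored by a theorem of Bercovici \cite{Ber}, and cyclicity comes from
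inner-outer factorization in Fock space \cite{AP,DP99}. The shortest
route we know of since then goes through a theorem of Jury and Martin
\cite[Theorem 1.1]{JM}: a square-summable sequence in a normalized
complete NP space is a contractive column multiplier times one cyclic
function of no larger norm. Aleman, Hartz, McCarthy and Richter
\cite{AHMR} showed how predual factorization follows quickly from this.
That route avoids Bercovici's theorem, but it still lifts to Fock space
and applies the non-commutative Beurling theorem there. Discussing the
application of the work of Jury and Martin to weak products, Hartz
\cite{Har22} records that no commutative proof was known.

Our main contribution is a direct proof of the part of the Jury-Martin
theorem that is needed. We rotate a vector-valued function so that all
components but one vanish at a base point, divide out these zeros, and
repeat. A telescoping sum shows that only one component survives.
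Cyclicity then takes no further work, because we may append a small
cyclic vector to the function before we start. The iteration is
modelled on the array form of the Schur algorithm for spectral
factorization on the disk; see \cite{SK}. Hartz \cite{Har23} used a
related Schur algorithm for multipliers to prove the column-row
property, with the Jury-Martin theorem as one of its inputs.

We also shorten the duality argument, by separating in the space of
target values. This removes three steps of \cite{HR}: the construction
of a preliminary interpolant, the dimension count which identifies two
semi-invariant subspaces, and the passage from finite to infinite sets
of points.

Section~\ref{S:families} states an interpolation theorem for a general
reproducing kernel Hilbert space, and Section~\ref{S:separation} proves
it. Section~\ref{S:factor} contains the iteration, and verifies the
hypothesis of that theorem for complete NP spaces. The Toeplitz corona
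theorem follows in Section~\ref{S:corona}.

\section{Tangential interpolation and families of kernels}\label{S:families}

Let $H$ be a reproducing kernel Hilbert space on a set $X$, with kernel
$k(x,y)=\ip{k_y,k_x}$ and multiplier algebra $M(H)$. We assume that
$k(x,x)>0$ for all $x$. For a Hilbert space $\cE$, elements of
$H\otimes\cE$ are $\cE$-valued functions on $X$. A multiplier $\Phi$
between two such spaces is identified with the operator $M_\Phi$, and
$\|\Phi\|$ is the operator norm. We use three standard facts: values
satisfy $\|\Phi(x)\|\le\|\Phi\|$; the contractive multipliers are compact
in the weak operator topology; and convergence in that topology implies
weak operator convergence of the values at each point. A vector $h\in H$
is \emph{cyclic} if $M(H)h$ is dense in $H$. A cyclic vector has no
zeros.

Throughout, $\fA$ is a unital weak$^*$-closed subalgebra of $M(H)$. We
write $C(\fA)\subset B(H,H\otimes\ell^2)$ and
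$R(\fA)\subset B(H\otimes\ell^2,H)$ for the bounded columns and rows
with entries in $\fA$. These spaces are weak$^*$-closed. Finite rows and
columns are included by padding with zeros.

For $h\in H$ let $L=\fA[h]$ be the closure of $\fA h$. Then $h\in L$,
and $C(\fA)h$ is dense in $L\otimes\ell^2$. The kernel functions of $L$
are $k^L_x=P_Lk_x$. For $G\in C(\fA)$ and $F\in R(\fA)$, the restrictions
$M_G^L:L\to L\otimes\ell^2$ and $M_F^L:L\otimes\ell^2\to L$ satisfy
\begin{equation}\label{E:adjoint}
 (M_G^L)^*(k^L_x\otimes v)=\ip{v,G(x)}\,k^L_x,
 \qquad
 (M_F^L)^*k^L_x=k^L_x\otimes F(x)^*.
\end{equation}

\begin{defn}
A set $S\subset H$ is \emph{dominating} for $\fA$ if, for every
weak$^*$-continuous functional $\omega$ on $C(\fA)$ with $\|\omega\|<1$,
there is $h\in S$ such that
\[
 \|h\|<1\qquad\text{and}\qquad |\omega(G)|\le\|Gh\|\quad\text{for all }G\in C(\fA).
\]
\end{defn}

By the Riesz representation theorem, the last inequality says that
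$\omega(G)=\ip{Gh,z}$ for some $z\in\fA[h]\otimes\ell^2$ with
$\|z\|\le1$. Thus $H$ itself is dominating exactly when $C(\fA)$ has the
predual factorization property $A_1(1)$.

The following is the interpolation theorem of \cite[Theorem 2.3]{HR},
stated for any number of conditions. The points need not be distinct or
separated by $\fA$.

\begin{thm}\label{T:interp}
Let $x_i\in X$, $v_i\in\ell^2$ and $w_i\in\bC$ be given for $i$ in a set
$I$. Let $S$ be a dominating set for $\fA$ whose members vanish at none
of the $x_i$. The following are equivalent.
\begin{enumerate}
\item[(a)] There is $G\in C(\fA)$ with $\|G\|\le1$ and
$\ip{G(x_i),v_i}=w_i$ for all $i$.
\item[(b)] For every $L=\fA[h]$ with $h\in S$, and all finitely
supported scalars $(a_i)$,
\[
 \Big\|\sum_i a_i\ol{w_i}\,k^L_{x_i}\Big\|
 \le\Big\|\sum_i a_i\,k^L_{x_i}\otimes v_i\Big\|.
\]
\end{enumerate}
\end{thm}

Squaring and expanding shows that (b) is the positivity of the Pick
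matrices $\big[(\ip{v_j,v_i}-w_i\ol{w_j})\,k^L(x_i,x_j)\big]$.

\section{A separation argument and distance formulas}\label{S:separation}

\begin{proof}[Proof of Theorem~\ref{T:interp}]
If (a) holds, then $(M_G^L)^*$ is a contraction, and \eqref{E:adjoint}
gives (b).

Suppose that (b) holds and (a) fails. The functionals
$G\mapsto\ip{G(x_i),v_i}$ are weak$^*$-continuous. Hence
\[
 \big\{(\ip{G(x_i),v_i})_{i\in I}: G\in C(\fA),\ \|G\|\le1\big\}
\]
is a compact, convex, balanced subset of the product space $\bC^I$,
and it omits $(w_i)$. The Hahn-Banach theorem gives finitely supported
scalars $(c_i)$ such that $\sum c_iw_i=1$, while the functional
\[
 \omega(G)=\sum_i c_i\ip{G(x_i),v_i}
\]
has norm less than $1$ on $C(\fA)$. Choose $h\in S$ with $\|h\|<1$ and
$|\omega(G)|\le\|Gh\|$ for all $G$. Put
\[
 L=\fA[h],\qquad a_i=\ol{c_i/h(x_i)},\qquad
 z=\sum_i a_i\,k^L_{x_i}\otimes v_i .
\]
Then $\ip{Gh,z}=\omega(G)$. Since the vectors $Gh$ are dense in
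$L\otimes\ell^2$, it follows that $\|z\|\le1$. Now (b) yields the
contradiction
\[
 1=\sum_i c_iw_i=\Big\langle h,\sum_i a_i\ol{w_i}\,k^L_{x_i}\Big\rangle
 \le\|h\|\,\|z\|<1. \qedhere
\]
\end{proof}

\begin{rem}\label{R:distance}
We do not need the distance formulas of \cite[Theorem 2.3]{HR}, but
they are easily recovered. Fix $F\in C(\fA)$, and let $\fJ$ consist of
the $G\in C(\fA)$ with $\ip{G(x_i),v_i}=0$ for all $i$. Let $M_L$ be the
span of the vectors $k^L_{x_i}\otimes v_i$. Applying
Theorem~\ref{T:interp} with $w_i=\ip{F(x_i),v_i}/t$ for each $t>0$ gives
\[
 \dist(F,\fJ)=\sup\big\{\|(M_F^L)^*|_{M_L}\|: L=\fA[h],\ h\in S\big\}.
\]
If the members of $S$ are allowed to vanish at the $x_i$, the formula
holds with $K_L=(L\otimes\ell^2)\ominus\fJ L$ in place of $M_L$, by the
argument of \cite{HR}. Indeed, $(M_F^L)^*|_{K_L}$ depends only on the
coset $F+\fJ$, which gives one inequality. For the other,
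$\dist(F,\fJ)$ is the supremum of $|\omega(F)|$ over weak$^*$-continuous
$\omega$ of norm less than $1$ which annihilate $\fJ$. Write
$\omega(G)=\ip{Gh,z}$ as in Section~\ref{S:families}. Then $z\in K_L$,
because $\fJ\fA\subset\fJ$, and so $|\omega(F)|\le\|(M_F^L)^*|_{K_L}\|$.
\end{rem}

\section{Complete NP kernels and common factors}\label{S:factor}

A \emph{normalized} complete NP kernel is one of the form
\begin{equation}\label{E:kernel}
 k(x,y)=\frac1{1-b(x)b(y)^*},\qquad b(x_0)=0,
\end{equation}
where $x_0\in X$, $\cD$ is a Hilbert space, and $b(x)\in B(\cD,\bC)$ has
norm less than $1$ for each $x$. The theorem of McCullough, Quiggin,
Agler and McCarthy \cite{McC92,Qui,AM} describes the general complete NP
kernel; see \cite[Lemma 1.1 and Theorem 3.1]{AM}. The set $X$ is
partitioned into pieces, $k$ vanishes between different pieces, and on
each piece $k(x,y)$ is $d(x)\ol{d(y)}$ times a kernel of the form
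\eqref{E:kernel}, with $d$ nowhere zero. Multiplication by $d$ is a
unitary which commutes with multipliers. So $H$ is a direct sum of
rescaled normalized spaces, and a multiplier is contractive exactly when
it is contractive on each piece.

For the kernel \eqref{E:kernel}, the constant $1=k_{x_0}$ is a unit
vector. The identity $k(x,y)(1-b(x)b(y)^*)=1$ says that $b$ is a
contractive multiplier and that $I-M_bM_b^*$ is the projection onto the
constants. This allows us to divide out a zero at $x_0$. Namely, let
$\cF$ be a Hilbert space and put $B=b\otimes I_\cF$. If
$p\in H\otimes\cF$ and $p(x_0)=0$, then $p$ is orthogonal to the
constants, so
\begin{equation}\label{E:divide}
 p=Bg,\qquad\text{where } g=M_B^*p \text{ and } \|g\|\le\|p\|.
\end{equation}

The series $k_y=\sum_n(b\,b(y)^*)^n$ converges in multiplier norm, so
$1$ is cyclic in a normalized space. If there are countably many pieces,
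an orthogonal sum of cyclic vectors for the pieces is cyclic for $H$.
\emph{From now on we assume that there are countably many pieces.} This
is automatic when $H$ is separable, and it is implicit in \cite{HR}:
otherwise there are no cyclic vectors, and the hypothesis of the corona
theorem would hold even for $F=0$.

The next statement is due to Jury and Martin \cite{JM}, who also show
that $h$ can be taken cyclic. The proof is the new ingredient of this
paper.

\begin{thm}\label{T:factor}
Let $H$ be a complete NP space and let $f\in H\otimes\ell^2$. Then
$f=\Phi h$ for some contractive column multiplier $\Phi$ and some
$h\in H$ with $\|h\|\le\|f\|$.
\end{thm}

\begin{proof}
We may factor on each piece separately, so assume \eqref{E:kernel}.
Starting with $f_0=f$ and $\cE_0=\ell^2$, we define
$f_n\in H\otimes\cE_n$ recursively. Choose an orthogonal decomposition
$\cE_n=\bC\oplus\cF_n$ such that $f_n(x_0)$ lies in the first summand.
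The second component of $f_n$ then vanishes at $x_0$. By
\eqref{E:divide}, with $B_n=b\otimes I_{\cF_n}$, we can write
\[
 f_n=h_n\oplus B_ng_n,\qquad h_n\in H,\qquad
 \|h_n\|^2+\|g_n\|^2\le\|f_n\|^2 .
\]
Set
\[
 f_{n+1}=h_n\oplus g_n,\qquad \cE_{n+1}=\bC\oplus(\cD\otimes\cF_n).
\]
Thus $\|f_{n+1}\|\le\|f_n\|\le\|f\|$, and $f_n$ is the image of $f_{n+1}$
under the contractive multiplier $1\oplus B_n$. Composing these
multipliers gives a contractive multiplier $[\Phi_n\ \ \Psi_n]$ with
\begin{equation}\label{E:remainder}
 f=\Phi_nh_n+\Psi_ng_n .
\end{equation}

Fix $x\in X$. Since $\|B_n(x)\|\le\|b(x)\|$, we have
\[
 \big(1-\|b(x)\|^2\big)\|g_n(x)\|^2\le\|f_{n+1}(x)\|^2-\|f_n(x)\|^2 .
\]
The right side telescopes, and $\|f_n(x)\|^2\le k(x,x)\|f\|^2$ for all
$n$. As $\|b(x)\|<1$, it follows that $g_n(x)\to0$. Hence
$\Psi_n(x)g_n(x)\to0$.

Pass to a subnet along which $h_n\to h$ weakly and $\Phi_n\to\Phi$ in the
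weak operator topology. Then $\|h\|\le\|f\|$ and $\|\Phi\|\le1$. At each
point, the scalars $h_n(x)$ tend to $h(x)$ and the vectors $\Phi_n(x)$
tend weakly to $\Phi(x)$. So \eqref{E:remainder} gives $f=\Phi h$.
\end{proof}

Apart from the way cyclicity is obtained, the following deduction is in
the spirit of \cite{AHMR}.

\begin{cor}\label{C:dominating}
If $H$ is a complete NP space, then its cyclic vectors form a dominating
set for $\fA$.
\end{cor}

\begin{proof}
Let $\omega$ be weak$^*$-continuous on $C(\fA)$ with $\|\omega\|<1$. The
predual of $C(\fA)$ is a quotient of the trace class, so
\[
 \omega(G)=\sum_j\ip{Gf_j,y_j},\qquad
 \sum_j\|f_j\|^2<1,\quad \sum_j\|y_j\|^2<1,
\]
with $f_j\in H$ and $y_j\in H\otimes\ell^2$. Put $f=(f_j)$, and choose a
cyclic vector $u$ so small that $\|u\|^2+\|f\|^2<1$. Apply
Theorem~\ref{T:factor} to $u\oplus f$. We obtain $h\in H$ with $\|h\|<1$,
a multiplier $\psi$, and a contractive column $\Phi$ such that
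\[
 u=\psi h,\qquad f=\Phi h .
\]
The first equation gives $M(H)u\subset M(H)h$, so $h$ is cyclic. By the
second, every $G=(g_i)\in C(\fA)$ satisfies
\[
 |\omega(G)|^2\le\sum_{i,j}\|g_if_j\|^2=\sum_i\|\Phi g_ih\|^2
 \le\sum_i\|g_ih\|^2=\|Gh\|^2. \qedhere
\]
\end{proof}

Since cyclic vectors have no zeros, Theorem~\ref{T:interp} and
Remark~\ref{R:distance} now apply to all data, with $S$ the set of cyclic
vectors. This recovers \cite[Corollaries 4.3 and 4.4]{HR}.

\section{The Toeplitz corona theorem for subalgebras}\label{S:corona}

As Raghupathi and Wick observed \cite{RW}, the equation $FG=\delta$ is a
tangential interpolation problem with one condition at each point of $X$.

\begin{thm}[Hamilton-Raghupathi]\label{T:corona}
Let $H$ be a complete NP space, let $\fA$ be a unital weak$^*$-closed
subalgebra of $M(H)$, and let $F\in R(\fA)$ and $\delta>0$. There is
$G\in C(\fA)$ with $FG=1$ and $\|G\|\le\delta^{-1}$ if and only if
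\begin{equation}\label{E:corona}
 M_F^L(M_F^L)^*\ge\delta^2I_L
\end{equation}
for every $L=\fA[h]$ with $h$ cyclic for $M(H)$.
\end{thm}

\begin{proof}
If $G$ exists, then $M_G^L$ is a right inverse of $M_F^L$ of norm at
most $\delta^{-1}$, which gives \eqref{E:corona}.

Conversely, take $I=X$, $v_x=F(x)^*$ and $w_x=\delta$. By
\eqref{E:adjoint} and \eqref{E:corona},
\[
 \Big\|\sum_x a_x\delta\,k^L_x\Big\|
 \le\Big\|(M_F^L)^*\sum_x a_xk^L_x\Big\|
 =\Big\|\sum_x a_x\,k^L_x\otimes v_x\Big\|
\]
for all finitely supported $(a_x)$. Corollary~\ref{C:dominating} and
Theorem~\ref{T:interp} provide a contractive $G_0\in C(\fA)$ with
$F(x)G_0(x)=\ip{G_0(x),v_x}=\delta$ for all $x$. Put
$G=\delta^{-1}G_0$.
\end{proof}

The row $F$ may be finite or infinite. For $\fA=M(H)$ the only test
subspace is $H$, and we obtain the scalar theorem of Ball, Trent and
Vinnikov \cite{BTV}.

\begin{rem}
The proof shows that fewer vectors need to be tested. Fix one cyclic
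vector $u_0$, and take $u$ in Corollary~\ref{C:dominating} to be a small
multiple of it. Then \eqref{E:corona} is used only for those $h$ with
$u_0\in M(H)h$. For a normalized kernel we may take $u_0=1$, so it is
enough to test the functions $h\in H$ whose reciprocals are multipliers.
\end{rem}

\end{document}
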